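\documentclass[amsmath,amssymb,onecolumn,12pt,tightenlines,prb,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bN}{\bar{\mathcal{N}}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}
\title{Exact replicon criterion for the off-diagonally-disordered Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting bosons with infinite-range Gaussian hopping of mean $J_0/N$ and variance $J^2/N$.
The stability criterion for the replica-symmetric solution of this model has so far rested on numerical spectra at selected parameters.
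We solve the replicon part of the problem analytically, in continuous imaginary time and without an occupation cutoff,
for every repulsion, chemical potential and positive temperature.
A solution continued from the clean system or from the disordered phase loses replicon stability exactly when one number,
$1-J^2[\chi_\perp^2]$, turns negative, where $\chi_\perp$ is the static local susceptibility transverse to the condensate.
The instability of the superfluid is therefore of the Gabay-Toulouse type.
The proof uses a Lee-Yang property of a Bose-Hubbard site coupled to a bath.
We also prove that every glass solution with a non-zero smallest overlap is unstable, at any finite depth of replica symmetry breaking.
This covers the type of one-step solution found recently.
In the disordered phase we obtain the exact stability condition for the entire Hessian.
\end{abstract}
\maketitle
\tableofcontents

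\section{Introduction}
Bosons that tunnel with amplitudes of random sign combine the frustration of a spin glass with strong local correlations
and with the possibility of condensation.
A basic question about them is where the simplest mean-field description breaks down.

For the Sherrington-Kirkpatrick model~\cite{SK}, the answer was given by de Almeida and Thouless (AT)~\cite{AT}.
One eigenvalue of the Hessian at the replica-symmetric (RS) saddle point, the replicon, changes sign,
and beyond that point the hierarchical solution of Parisi~\cite{Parisi} is needed.
The AT line is now known to be exact~\cite{Toninelli,Lopatto}.
Classical vector spins in a field behave differently.
Their transverse components freeze first, on the Gabay-Toulouse line~\cite{GT}, and replica symmetry fails there~\cite{CSG}.
Quantum models have in addition a time-dependent self-interaction~\cite{BM}, which is not known in closed form,
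so their Hessians have usually been analyzed numerically~\cite{BU}.
An exact boundary has recently been found for a self-overlap-corrected Ising glass in a transverse field~\cite{MW}.

For the Bose-Hubbard model with random hopping~\cite{PK18}, the stability problem was formulated by Piekarska and Kope\'c~\cite{PKstab}.
They split the Hessian into blocks and diagonalized them with five Trotter slices, along three cuts at one temperature.
From these spectra they inferred that one $2\times2$ block decides stability,
that the glass is unstable, and that the superfluid has a stable and an unstable part.
In a companion paper~\cite{PKsg} they identified the unstable part as a superglass
and observed numerically that two overlaps, $q$ and $u$, coincide in the stable part and split in the unstable one (see also Ref.~\cite{PKre}).
They left open whether the boundary of the glass lies exactly at $J_0=J$.
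Their most recent work~\cite{PK26} treats the glass numerically with one step of replica symmetry breaking.

Here we give proofs that hold for all parameters, and we sharpen the criterion.
We show that the $2\times2$ block bounds the replicon spectrum at all frequencies and in all four channels,
and that it reduces to a single transverse eigenvalue.
Every solution with $q\neq u$ is unstable.
So is every glass solution with a non-zero smallest overlap, including one-step solutions of the type found in Ref.~\cite{PK26}.
In the disordered phase we control the entire Hessian.
We also show that the RS boundary between the glass and the superglass lies strictly at $J_0>J$.
As in Ref.~\cite{PKstab}, the replica method is taken as given, and our results concern its saddle points.

The main difficulty is that the self-interaction is unknown and, in the superfluid, anisotropic.
We avoid computing it by proving correlation inequalities that are reproduced by the self-consistency equations.
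Two classical tools are adapted for this purpose.
One is the duplication of variables of Ginibre and Lebowitz~\cite{Ginibre,Lebowitz},
which has recently been applied to the ground state of the clean Gutzwiller problem~\cite{Gutz}.
The other is the theory of polynomials with the Lee-Yang property~\cite{LY,LS,BB},
a known source of correlation inequalities in classical systems~\cite{Dunlop,BBL}.

Section~\ref{sec:prelim} sets up the saddle point and its Hessian.
In Section~\ref{sec:time} we eliminate the non-zero frequencies.
Section~\ref{sec:elements} contains the inequalities for the matrix elements, and Section~\ref{sec:eigen} applies them to the eigenvalues.
Consequences for the phase diagram follow in Section~\ref{sec:diagram}.
The criterion is stated in Section~\ref{sec:criterion}, and Section~\ref{sec:summary} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Model}
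We study
\begin{equation}
H=-\sum_{i<j}J_{ij}\big(a_i^\dagger a_j+a_j^\dagger a_i\big)+\sum_{i=1}^N H_0(\hat n_i),
\qquad H_0(\hat n)=\frac U2\hat n(\hat n-1)-\mu\hat n ,
\end{equation}
with independent Gaussian $J_{ij}$ of mean $J_0/N$ and variance $J^2/N$.
Throughout, $U>0$, $\mu$ is real, $J,J_0\ge0$, and $0<\beta<\infty$.
The hopping operator equals $\mathbf S_i\cdot\mathbf S_j$, where
\begin{equation}
S_\parallel=(a^\dagger+a)/\sqrt2,\qquad S_\perp=\ii(a^\dagger-a)/\sqrt2 .
\end{equation}

Let $x=(\alpha,\sigma,\tau)$ collect a replica index, a component $\sigma\in\{\parallel,\perp\}$ and an imaginary time.
Sums over $x$ include the integral over $\tau\in[0,\beta]$.
Averaging $n$ replicas over the disorder gives, to leading order in $N$, the exponent
\[
\frac{J_0}{2N}\sum_x\Big(\sum_iS_{ix}\Big)^2+\frac{J^2}{4N}\sum_{xy}\Big(\sum_iS_{ix}S_{iy}\Big)^2 .
\]
A Hubbard-Stratonovich transformation then yields the continuous-time form of the free energy of Ref.~\cite{PKstab},
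\begin{equation}\label{eq:F}
\mathcal F=\frac12\sum_x\nu_x^2+\frac12\sum_{xy}\lambda_{xy}^2
-\ln\Tr\e^{-\beta\sum_\alpha H_0(\hat n_\alpha)}\,\mathcal T\exp\Big(\sqrt{J_0}\sum_x\nu_xS_x+\frac J{\sqrt2}\sum_{xy}\lambda_{xy}S_xS_y\Big).
\end{equation}
Here $\lambda_{xy}=\lambda_{yx}$ and $\mathcal T$ orders in time.
At a saddle point, $\nu_x=\sqrt{J_0}\avg{S_x}$ and $\lambda_{xy}=J\avg{S_xS_y}/\sqrt2$.

We use the RS ansatz of Ref.~\cite{PKstab}, with the axes rotated by $\pi/4$ so that the condensate $\Delta$ points along $S_\parallel$.
The overlap of distinct replicas is then diagonal, with entries $q_\parallel=q+u$ and $q_\perp=q-u$.
The replicas decouple in the Gaussian field
\begin{equation}\label{eq:h}
h_\parallel=J_0\Delta+J\sqrt{q_\parallel}\,z_\parallel,\qquad h_\perp=J\sqrt{q_\perp}\,z_\perp ,
\end{equation}
where $z_\parallel,z_\perp$ are independent standard normal variables.
We denote the average over them by $[\cdots]$.
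Each replica has the partition function $Z(\bh)=\Tr\e^{-\beta H_0}\mathcal T\e^{\mathcal S}$, with
\begin{multline}\label{eq:action}
\mathcal S=\int\!\dd\tau\,\bh\cdot\mathbf S(\tau)
+J^2\!\iint\!\dd\tau\,\dd\tau'\,\bN(\tau-\tau')\,a^\dagger(\tau)a(\tau')\\
+\frac{J^2}2\!\iint\!\dd\tau\,\dd\tau'\,\bA(\tau-\tau')\big(a(\tau)a(\tau')+a^\dagger(\tau)a^\dagger(\tau')\big)
\end{multline}
and real kernels $\bN,\bA$.
From now on, $\avg{\cdots}$ is the time-ordered average in this single-site problem, and $\avg{X;Y}=\avg{XY}-\avg X\avg Y$.
We define
\[
m_\sigma=\avg{S_\sigma},\qquad \cN(\tau)=\avg{a(\tau);a^\dagger(0)},\qquad \cA(\tau)=\avg{a(\tau);a(0)} .
\]
In the limit $n\to0$ the saddle-point equations read
\begin{equation}\label{eq:RS}
\Delta=[m_\parallel],\qquad q_\sigma=[m_\sigma^2],\qquad \bN=[\cN],\qquad \bA=[\cA].
\end{equation}

A thermal two-point function is continuous on $[0,\beta]$ and has a spectral representation.
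It is therefore a bounded limit of two-point functions of baths made of finitely many free oscillators.
As is usual in bosonic dynamical mean-field theory~\cite{BV}, we include this property of the kernels in the definition of a solution.
Such kernels form a convex set.
This set is invariant under $a\to\ii a$, which reverses the sign of $\bA$.
Continuity of a family of solutions refers to the parameters, to $\Delta$ and $q_\sigma$, and to the kernels in the supremum norm.

A solution is called \emph{disordered} if $q_\parallel=q_\perp=0$ and $\bA=0$.
It is a \emph{glass} if $\Delta=0$ and $q_\parallel+q_\perp>0$, and a \emph{superfluid} if $\Delta\ne0$.
We call any solution with $q_\perp=0$ \emph{collinear}.

\subsection{Stability criterion}
The Hessian of Eq.~\eqref{eq:F} is the identity minus the replicated covariance matrix of the variables $\sqrt{J_0}S_x$ and $JS_xS_y/\sqrt2$.
It is symmetric but in general complex.
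We call a block stable if its Hermitian part is positive semidefinite, so that all its eigenvalues have non-negative real parts.
Every instability found below comes from a real negative eigenvalue.

As in Refs.~\cite{AT,PKstab}, the deviations from an RS solution fall into two sectors at $n\to0$.
The first, called $g_{01}$ in Ref.~\cite{PKstab}, has the spectrum of the fluctuations that preserve replica symmetry.
The second is the replicon sector, defined by
\begin{equation}\label{eq:replicon}
\delta\nu=0,\qquad \delta\lambda^{\alpha\alpha}=0,\qquad \sum_{\alpha'}\delta\lambda^{\alpha\alpha'}=0
\end{equation}
for all components and times.
This sector decides whether replica symmetry breaks.
We call a solution \emph{replicon-stable} if the whole sector is stable.

\subsection{Second-order expansion}\label{sec:second}
Let $C_{\sigma\sigma'}(\omega)=\int_0^\beta\dd\tau\,\e^{\ii\omega\tau}\avg{S_\sigma(\tau);S_{\sigma'}(0)}$, where $\omega$ is a Matsubara frequency.
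Because of Eq.~\eqref{eq:replicon}, we may replace $\mathbf S$ by $\mathbf S-\mathbf m$ in $\sum_{xy}\delta\lambda_{xy}S_xS_y$.
At fixed $\bh$ the replicas are independent.
The term with replicas $\alpha,\alpha'$ is then correlated only with bilinears that contain the same two replicas,
and this correlation is a product of two connected functions.
Hence the replicon sector is invariant, and it splits into the $4\times4$ blocks
\begin{equation}\label{eq:g2}
g_2(\omega,\omega')=1-J^2\,[\,C(\omega)\otimes C(\omega')\,].
\end{equation}
The static response is the real symmetric matrix
\[
C(0)=\frac{\partial\mathbf m}{\partial\bh}=\begin{pmatrix}\chi_\parallel&\chi_\times\\ \chi_\times&\chi_\perp\end{pmatrix}.
\]

\subsection{Useful properties}
We will use three facts about the single-site problem.
\begin{enumerate}
\item \emph{Growth.}
In the occupation basis, $a$, $a^\dagger$ and $\e^{-\tau H_0}$ have non-negative entries.
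Since $U>0$, we have $H_0\ge\kappa\hat n-c_\kappa$ for every $\kappa>0$.
Up to a constant, the series in powers of $\mathcal S$ is thus dominated term by term by that of a free oscillator of frequency $\kappa$
with the action $|\bh|Y+KY^2$.
Here $Y=\int\dd\tau\,(a+a^\dagger)$, and $K$ bounds $J^2|\bN|$ and $J^2|\bA|$.
For the oscillator, $Y$ is Gaussian with variance $2\beta/\kappa$.
Taking $\kappa$ large, we find that the series converges absolutely and that, for every $\varepsilon>0$,
\begin{equation}\label{eq:growth}
\Tr\e^{-\beta H_0}\le Z(\bh)\le c_\varepsilon\,\e^{\varepsilon|\bh|^2}.
\end{equation}
The lower bound is the Peierls-Bogoliubov inequality for the site coupled to its bath.
An upper bound of the same form holds for every correlator.
All averages $[\cdots]$ below therefore converge, vary continuously with the solution, and may be differentiated under the integral.

\item \emph{Symmetry.}
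The map $a\to-a$ reverses $\bh$.
Transposition in the occupation basis reverses the time order and $h_\perp$.
Both leave the rest of Eq.~\eqref{eq:action} unchanged.
Thus $Z$ is even in each $h_\sigma$, the function $m_\sigma=\beta^{-1}\partial\ln Z/\partial h_\sigma$ is odd in $h_\sigma$,
and $\chi_\times$ is odd in $h_\perp$.
At $h_\perp=0$ the correlators of $a$ and $a^\dagger$ are real, $\avg{a^\dagger(\tau);a^\dagger(0)}=\cA(\tau)$, and
\begin{equation}\label{eq:diff}
\chi_\perp-\chi_\parallel=-2\int_0^\beta\cA(\tau)\,\dd\tau .
\end{equation}

\item \emph{Spectral bound.}
For a finite bath, let $E_k$ and $p_k$ be the energies and Gibbs weights of the coupled system.
For $v\in\mathbb C^2$ put $O^v=\sum_\sigma v_\sigma(S_\sigma-m_\sigma)$. Then
\[
v^\dagger C(\omega)v'=\sum_{kl}\overline{O^{v}_{lk}}\,O^{v'}_{lk}\;p_k\int_0^\beta\e^{(\ii\omega+E_k-E_l)\tau}\dd\tau .
\]
The modulus of the integral is largest at $\omega=0$.
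Hence $C(0)$ is positive semidefinite, and the Cauchy-Schwarz inequality gives
$|v^\dagger C(\omega)v'|^2\le(v^\dagger C(0)v)(v'^\dagger C(0)v')$.
Equivalently,
\begin{equation}\label{eq:W}
C(\omega)=C(0)^{1/2}\,W(\omega)\,C(0)^{1/2},\qquad \|W(\omega)\|\le1 .
\end{equation}
The same representation shows that $\cN(\tau)\ge0$, and so $\bN\ge0$.
These inequalities survive the limit to a general bath.
\end{enumerate}

\section{Simplifying the time dimensions}\label{sec:time}
\subsection{Non-zero frequencies}
For $X\in\mathbb C^2\otimes\mathbb C^2$, put $V=(C(0)^{1/2}\otimes C(0)^{1/2})X$.
Equation~\eqref{eq:W} gives, at every $\bh$,
\[
\big|X^\dagger\big(C(\omega)\otimes C(\omega')\big)X\big|
=\big|V^\dagger\big(W(\omega)\otimes W(\omega')\big)V\big|
\le X^\dagger\big(C(0)\otimes C(0)\big)X .
\]
After averaging over the field we obtain
\begin{equation}\label{eq:static}
\mathrm{Re}\,X^\dagger g_2(\omega,\omega')X\ \ge\ X^\dagger g_2(0,0)X .
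\end{equation}

\subsection{Decoupling of the static block}
Viewing $X$ as a $2\times2$ matrix, we have $g_2(0,0)X=X-J^2[C(0)XC(0)]$.
Terms with a single factor $\chi_\times$ average to zero, so diagonal and off-diagonal $X$ decouple.
On diagonal $X$ the block is
\begin{equation}\label{eq:g}
g=\begin{pmatrix}\Lambda_\parallel&-J^2[\chi_\times^2]\\ -J^2[\chi_\times^2]&\Lambda_\perp\end{pmatrix},
\qquad \Lambda_\sigma=1-J^2[\chi_\sigma^2].
\end{equation}
Up to a positive factor and a rotation of the basis, this is the matrix $g_2^{(0)}$ of Ref.~\cite{PKstab}.
The deviations $\eta$ and $\xi$ used there are proportional to $X_{\parallel\parallel}\pm X_{\perp\perp}$.

The two off-diagonal channels were not included in that work. Their eigenvalues obey
\[
1-J^2[\chi_\parallel\chi_\perp\pm\chi_\times^2]\ \ge\ \tfrac12(\Lambda_\parallel+\Lambda_\perp)-J^2[\chi_\times^2],
\]
and the right-hand side is the expectation value of $g$ in the vector $(1,1)/\sqrt2$.
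Together with Eq.~\eqref{eq:static}, this proves that
\emph{the lowest eigenvalue of $g$ is the bottom of the whole replicon spectrum, for every RS solution.}

\section{Hessian matrix elements}\label{sec:elements}
In this section $h_\perp=0$, and we write $h=h_\parallel$.

\subsection{Isotropic self-interaction}\label{sec:two}
Assume first that $J^2\bA=0$.
Take two independent copies $a_1,a_2$ of the single-site problem and introduce the bosons
\[
b=(a_1+a_2)/\sqrt2,\qquad c=\ii(a_1-a_2)/\sqrt2 .
\]
Since $a_1a_2=(b^2+c^2)/2$, we have
\begin{equation}
H_0(\hat n_1)+H_0(\hat n_2)=H_0(\hat n_b+\hat n_c)-\frac U4\big(b^{\dagger2}+c^{\dagger2}\big)\big(b^2+c^2\big).
\end{equation}
The propagator of the two copies therefore has non-negative entries in the basis $|n_b,n_c\rangle$.
Its diagonal entries are positive.
Over a time interval of positive length, so are the entries that convert two $b$ bosons into two $c$ bosons.
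The doubled action contains only $h(b+b^\dagger)$ and $J^2\bN\,(b^\dagger b+c^\dagger c)$.
For $h\ge0$, the average of any monomial in $b,b^\dagger,c,c^\dagger$ is thus a sum of non-negative terms.

The monomials $b\,c\,b^\dagger c^\dagger$ and $c\,c\,b^\dagger b^\dagger$ have averages that are bounded away from zero, uniformly in the four times.
To see this, keep the zeroth order in $\mathcal S$ and one state with sufficiently large $n_b$ and $n_c$.
Use diagonal entries throughout, except that for the second monomial one conversion is placed in the longest time interval.

We draw two conclusions.
First, $\avg{c(\tau)c(0)}=-\cA(\tau)$, and the term of order $h^2$ in its series contains $c\,c\,b^\dagger b^\dagger$.
As $\cA$ is even in $h$,
\begin{equation}\label{eq:strict}
\cA(\tau)<0\qquad\text{if } J^2\bA=0\text{ and }h\ne0 .
\end{equation}

Second, let $h=0$ and put
\[
F=\avg{a(\tau_1)a(\tau_2)a^\dagger(\tau_3)a^\dagger(\tau_4)},\qquad D=\cN_{13}\cN_{24},\qquad D'=\cN_{14}\cN_{23},
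\]
where $\cN_{jk}=\cN(\tau_j-\tau_k)$.
With the operators placed at $\tau_1,\dots,\tau_4$ in the order written, the $U(1)$ symmetry of each copy gives
\begin{align*}
2\avg{b\,c\,b^\dagger c^\dagger}&=F+D-D',\\
2\avg{b\,c\,c^\dagger b^\dagger}&=F+D'-D,\\
2\avg{c\,c\,b^\dagger b^\dagger}&=D+D'-F .
\end{align*}
So $F$, $D$ and $D'$ satisfy the three triangle inequalities with a uniform margin.
In particular, $F$ is bounded below by a positive constant.
Since all three functions are bounded, there is a $\delta>0$ such that
\begin{equation}\label{eq:four}
\big|\avg{\phi_1\phi_2;\phi_3\phi_4}\big|\le(1-\delta)\big(\avg{\phi_1\phi_3}\avg{\phi_2\phi_4}+\avg{\phi_1\phi_4}\avg{\phi_2\phi_3}\big)
\end{equation}
for all choices $\phi_k\in\{a(\tau_k),a^\dagger(\tau_k)\}$.
Indeed, the only non-trivial cases are $F\le(1-\delta)(D+D')$ and $|F-D|\le(1-\delta)D'$.

\subsection{Anisotropic self-interaction}\label{sec:LY}
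In the superfluid $\bA$ does not vanish, and the expansion above has terms of both signs.
We now prove that, for every real $h$ and every $\tau$,
\begin{equation}\label{eq:sign}
\bA\le0\quad\Longrightarrow\quad\cA(\tau)\le0 .
\end{equation}

\subsubsection{A class of polynomials}
Let $\cP$ consist of the zero polynomial and of all polynomials that do not vanish when every variable lies in the open upper half-plane.
By Hurwitz's theorem, $\cP$ is closed under limits at bounded degree and under setting a variable to a real value.
It is also closed under $z\to rz$ with $r>0$.
For non-zero $f\in\cP$, factorization in one variable $z$ shows that
\begin{equation}\label{eq:log}
\mathrm{Im}\,(\partial_zf/f)\le0
\end{equation}
when all variables are in the upper half-plane.
The following operators are known to preserve $\cP$~\cite{LS,BB}:
\begin{equation}\label{eq:ops}
1-sz,\qquad 1+s\,\partial_z,\qquad 1+w\,z\partial_z,\qquad 1-w\,\partial_z\partial_{z'} .
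\end{equation}
Here $s$ is a new variable and $w>0$ is a number.

The proofs are short.
The first operator multiplies by a member of $\cP$.
A zero produced by the second or third would require $\partial_zf/f$ to equal $-1/s$ or $-1/(wz)$, contrary to Eq.~\eqref{eq:log}.
For the fourth, note that $f_1=\partial_{z'}f$ belongs to $\cP$, as the limit of $s^{-1}(1+s\partial_{z'})f$ for real $s\to\infty$.
If $f_1\ne0$, the function $f/f_1-w\,\partial_zf_1/f_1$ has non-negative imaginary part.
By the open mapping theorem, it has no zero unless it vanishes identically.

\subsubsection{The isolated site}
Represent $a^\dagger$ by $z$ and $a$ by $\partial_z$, so that $\hat n=z\partial_z$.
On polynomials,
\[
\e^{-\tau U\hat n^2/2}=\lim_{k\to\infty}\big((1+w_k\hat n)\,\e^{-w_k\hat n}\big)^k,\qquad w_k=\sqrt{\tau U/k},
\]
and the exponential of a real multiple of $\hat n$ only rescales $z$.
Hence $\e^{-\tau H_0}$ preserves $\cP$.
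This fact goes back to Laguerre, and it requires the interaction to be repulsive.

Let each $\psi_j$ be either $a$ or $-a^\dagger$.
By Eq.~\eqref{eq:ops}, any product $B$ of propagators and of factors $1+s_j\psi_j$ preserves $\cP$.
To take its trace, apply $B$ to $(1-zz'/L)^L\in\cP$.
Then apply $\e^{-\partial_z\partial_{z'}}=\lim_k(1-\partial_z\partial_{z'}/k)^k$ and set $z=z'=0$.
The result is
\[
\sum_{l=0}^L\frac{L!}{(L-l)!\,L^l}\,B_{ll}\ \in\cP ,
\]
where $B_{ll}$ is the coefficient of $z^l$ in $Bz^l$.
The prefactors are at most one and tend to one as $L\to\infty$, while the trace converges absolutely.
Therefore, for any set of times,
\begin{equation}\label{eq:atom}
\Tr\e^{-\beta H_0}\,\mathcal T\prod_j\big(1+s_j\psi_j(\tau_j)\big)\in\cP .
\end{equation}

\subsubsection{Adding the field and the bath}
Two kinds of factors can be inserted in Eq.~\eqref{eq:atom} without leaving $\cP$.
Setting $s_j$ to a real value inserts $1+ra$ or $1+ra^\dagger$, with $r$ of either sign.
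Applying $1-w\,\partial_{s_j}\partial_{s_k}$ and then setting $s_j=s_k=0$ inserts $1-w\psi_j\psi_k$, that is,
\[
1+w\,a^\dagger(\tau)a(\tau'),\qquad 1-w\,a(\tau)a(\tau'),\qquad\text{or}\qquad 1-w\,a^\dagger(\tau)a^\dagger(\tau').
\]
These are exactly the signs in Eq.~\eqref{eq:action} when $\bN\ge0$ and $\bA\le0$.

We replace $\mathcal S$ by a Riemann sum and insert one such factor for each of its terms, using new variables each time.
As the mesh shrinks, the product converges to $\e^{\mathcal S}$ order by order.
The oscillator bound leading to Eq.~\eqref{eq:growth} dominates the series uniformly in the mesh.
We keep two further factors, $1+sa(\tau)$ and $1+s'a(0)$, divide by $Z>0$, and put $s'=s$. This gives
\[
1+2s\avg a+s^2\avg{a(\tau)a(0)}\in\cP .
\]
A real polynomial with no zeros in the upper half-plane has only real zeros.
Hence $\avg{a(\tau)a(0)}\le\avg a^2$, which proves Eq.~\eqref{eq:sign}.

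\subsection{Self-consistency}\label{sec:regular}
We call a collinear solution \emph{regular} if $\bA\le0$.
Disordered solutions are regular.
So are all solutions at $J=0$, where $h_\perp=0$ and the kernels drop out of the action.
Regularity is clearly preserved under limits.
We now show that it is also preserved under small deformations.

Consider first a regular solution that is not disordered.
We claim that $\bA<0$ on all of $[0,\beta]$.
If $J^2\bA=0$, the field cannot vanish identically, and the claim follows from Eq.~\eqref{eq:strict}.
Otherwise, set $h=0$ and substitute $a\to\ii a$.
All coefficients of the action become non-negative, so $-\cA(\tau)$ is a sum of non-negative terms, and the first-order term is positive.
The point $h=0$ lies in the support of the field distribution, since either $q_\parallel>0$ or $q_\parallel=\Delta=0$.
Continuity in $h$ and Eq.~\eqref{eq:sign} now give $\bA(\tau)=[\cA(\tau)]<0$.
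This proves the claim, and so all nearby collinear solutions are regular.

Next consider a disordered solution.
It has $\chi_\parallel=\chi_\perp=\chi$, where $\chi=\int_0^\beta\cN\dd\tau$, and we assume $J\chi\le1$.
Take a nearby collinear solution and replace $\bA$ by $t\bA$ in its action, keeping $\bN$ and the field distribution fixed.
At $t=0$ we have $[\cA]\le0$, and at $t=1$ we have $[\cA]=\bA$.
Integrating the derivative with respect to $t$ gives
\begin{equation}\label{eq:max}
\bA(\tau_1-\tau_2)\le\frac{J^2}2\iint\dd\tau_3\,\dd\tau_4\,\big(F+o(1)\big)\,\bA(\tau_3-\tau_4).
\end{equation}
Here $F$ is the four-point function of the disordered solution, and the error tends to zero uniformly as that solution is approached.
Since $F$ is bounded away from zero, the kernel in Eq.~\eqref{eq:max} is non-negative.
By Eq.~\eqref{eq:four}, its integral is at most $(1-\delta)J^2\chi^2+o(1)<1$.
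Thus $\bA$ cannot have a positive maximum, and the nearby solution is regular.

We conclude that \emph{if a continuous family of collinear solutions has one regular member
and contains no disordered solution with $J\chi>1$, then all its members are regular.}

\section{Eigenvectors and eigenvalues}\label{sec:eigen}
\subsection{Non-collinear solutions and the glass}\label{sec:hermite}
Suppose that $q_\perp>0$, which requires $J>0$.
We use the Hermite-polynomial form of the Gaussian Poincar\'e inequality~\cite{Chernoff}.
Expand $m_\perp$ in orthonormal Hermite polynomials of $z_\perp$, with coefficients $c_k(z_\parallel)$.
Only odd $k$ occur.
Since $\partial m_\perp/\partial z_\perp=J\sqrt{q_\perp}\,\chi_\perp$, we have
\[
q_\perp=\sum_k[c_k^2],\qquad J^2q_\perp[\chi_\perp^2]=\sum_kk\,[c_k^2],\qquad J\sqrt{q_\perp}\,[\chi_\perp]=[c_1].
\]
If all $c_k$ with $k\ge3$ vanished, $\ln Z$ would be quadratic in $h_\perp$.
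Equation~\eqref{eq:growth} would then force $c_1=0$, contradicting $q_\perp>0$. Therefore
\begin{equation}\label{eq:neg}
\Lambda_\perp=-\frac1{q_\perp}\sum_{k\ge3}(k-1)[c_k^2]<0,\qquad J[\chi_\perp]<1 .
\end{equation}
If $\Delta=0$ and $q_\parallel>0$, the field $h_\parallel$ is centered, and the same argument gives
\begin{equation}\label{eq:negpar}
\Lambda_\parallel<0,\qquad J[\chi_\parallel]<1 .
\end{equation}
In both cases $g$ has a negative diagonal entry, and hence a negative eigenvalue.
Thus \emph{every glass solution and every solution with $q\ne u$ is unstable.}

\subsection{Collinear solutions}\label{sec:coll}
For $q_\perp=0$ we have $\chi_\times=0$, so the eigenvalues of $g$ are $\Lambda_\parallel$ and $\Lambda_\perp$.
If the solution is regular, Eqs.~\eqref{eq:diff} and~\eqref{eq:sign} give $\chi_\perp\ge\chi_\parallel\ge0$ at every value of the field.
The static replicon eigenvalues are therefore ordered,
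\begin{equation}\label{eq:order}
\Lambda_\perp\ \le\ 1-J^2[\chi_\parallel\chi_\perp]\ \le\ \Lambda_\parallel .
\end{equation}
In a regular superfluid with $J>0$ the first inequality is strict, because $\bA<0$ implies
$[\chi_\perp(\chi_\perp-\chi_\parallel)]\ge[(\chi_\perp-\chi_\parallel)^2]>0$.

The soft static mode is thus $X_{\perp\perp}$, or $\eta=-\xi$ in the variables of Ref.~\cite{PKstab}.
When its eigenvalue vanishes, the eigenvalue $\Lambda_\parallel$ of the AT type is still positive.
The instability is a freezing of the component transverse to the condensate, as on the classical Gabay-Toulouse line~\cite{GT,CSG}.
Once $q_\perp>0$, the frozen amplitudes $\avg{a_i}$ cannot all be made real by a global phase, so time reversal is broken.

\subsection{The disordered phase}\label{sec:DI}
For a disordered solution we can treat the entire Hessian.
The replicas are independent, and each is symmetric under $a\to-a$.
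The deviations $\delta\nu^\alpha$, $\delta\lambda^{\alpha\alpha'}$ with $\alpha\neq\alpha'$, and $\delta\lambda^{\alpha\alpha}$ therefore decouple.
Their blocks are, respectively,
\[
1-J_0C(\omega),\qquad 1-J^2C(\omega)\otimes C(\omega'),\qquad 1-J^2\cL ,
\]
where $\cL$ is the integral operator with the single-replica kernel $\frac12\avg{S_xS_y;S_{x'}S_{y'}}$.
Equation~\eqref{eq:W} gives $\|C(\omega)\|\le\chi$, with equality at $\omega=0$.

To bound $\cL$, change from $(S_\parallel,S_\perp)$ to $(a,a^\dagger)$, which is a unitary transformation of each index.
By Eq.~\eqref{eq:four}, the absolute values in each row and each column of the kernel sum and integrate to at most $(1-\delta)\chi^2$.
The Schur test then gives
\begin{equation}\label{eq:L}
\|\cL\|\le(1-\delta)\chi^2 .
\end{equation}
The fluctuations of the self-interaction are thus never softer than the replicon.
\emph{The bottom of the spectrum of the Hermitian part of the entire Hessian is}
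\begin{equation}\label{eq:DI}
\min\{\,1-J_0\chi,\ 1-J^2\chi^2\,\},
\end{equation}
and it is an eigenvalue of the Hessian itself.
The two Landau conditions of Ref.~\cite{PKsg} are therefore sufficient as well as necessary for local stability.

\subsection{Solutions with broken replica symmetry}\label{sec:RSB}
The argument of Section~\ref{sec:hermite} extends to a Parisi solution with any finite number $k$ of steps.
Let its overlaps be $q_\sigma^{(0)}\le\dots\le q_\sigma^{(k)}$ and its block parameters $0<x_1<\dots<x_k\le1$.
The usual recursion is
\[
\Phi_k=\ln Z,\qquad \Phi_{j-1}(\bh)=x_j^{-1}\ln\mathbb E_{\mathbf y}\,\e^{x_j\Phi_j(\bh+\mathbf y)},
\]
where the $y_\sigma$ are independent centered Gaussians of variance $J^2(q_\sigma^{(j)}-q_\sigma^{(j-1)})$.
The outermost field is given by Eq.~\eqref{eq:h} with $q_\sigma^{(0)}$ in place of $q_\sigma$.
Self-consistency requires $q_\sigma^{(0)}=[(m_\sigma^{(0)})^2]$, where $\mathbf m^{(0)}=\beta^{-1}\nabla\Phi_0$.

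At fixed $\bh$, the outermost blocks of replicas are independent.
Take static deviations that depend on the replicas only through these blocks and obey Eq.~\eqref{eq:replicon} with blocks in place of replicas.
They form one of the standard replicon families~\cite{TDK}.
The calculation of Section~\ref{sec:second} applies, with each connected function summed over one block.
That sum is $\partial\mathbf m^{(0)}/\partial\bh$.
The Hessian therefore contains the matrix~\eqref{eq:g}, with $\ln Z$ replaced by $\Phi_0$.

The recursion preserves evenness in each field component and bounds of the form~\eqref{eq:growth}.
These properties and self-consistency are all that Section~\ref{sec:hermite} used.
Hence \emph{a stable solution must have $q_\perp^{(0)}=0$, and also $q_\parallel^{(0)}=0$ if $\Delta=0$.}
This is a bosonic counterpart of the fact that the zero-field Ising Parisi measure has the origin in its support~\cite{AC}.
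In particular, every one-step glass solution with $q_0>0$, which is the type reported in Ref.~\cite{PK26}, is unstable.

\section{Application to the phase diagram}\label{sec:diagram}
\subsection{Boundaries of the superfluid}
We first locate the superfluid, using a single-site version of Nishimori's gauge argument~\cite{Nishimori}.
Let $\Delta\ne0$ and $J>0$, and put $\gamma=J_0^2\Delta^2/(J^2q_\parallel)$.
The variable $y=\gamma h_\parallel/(J_0\Delta)$ is Gaussian with mean and variance $\gamma$, so its density is an even function times $\e^y$.
As $m_\parallel$ is odd in $y$, we have $\Delta=[m_\parallel\tanh y]$, and hence $\Delta^2\le q_\parallel[\tanh^2y]$.
Jensen's inequality gives
\[
1-[\tanh^2y]=\e^{-\gamma/2}\,[1/\cosh(\sqrt\gamma\,z_\parallel)]\ge\e^{-\gamma}.
\]
It follows that
\begin{equation}
\frac{J^2}{J_0^2}\,\gamma=\frac{\Delta^2}{q_\parallel}\le1-\e^{-\gamma}<\gamma .
\end{equation}
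So every RS superfluid solution has $J_0>J$.

Now let superfluid solutions converge to a solution with $\Delta=0$.
The average $[m_\parallel]$ is odd in the mean field $J_0\Delta$.
Dividing $\Delta=[m_\parallel]$ by $\Delta$, we obtain $J_0[\chi_\parallel]=1$ in the limit.

If the limit is a glass with $q_\parallel>0$, for instance the isotropic glass, Eq.~\eqref{eq:negpar} gives $J_0>J$ strictly.
Within the RS theory, this answers the question of Ref.~\cite{PKsg} in the negative.
By continuity of $g$, all nearby superfluid solutions are unstable.

If the limit is disordered, both eigenvalues of $g$ tend to $1-J^2/J_0^2$.
For $J_0>J$, all nearby superfluid solutions are then replicon-stable.
Any continuous superfluid branch joining these two limits therefore has a replicon-stable part and an unstable part.

\subsection{Onset of superfluidity}
Fix $\beta$, $U$, $\mu$ and $J$, and take a disordered solution with $J\chi<1$.
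Let superfluid solutions converge to it as $J_0\to1/\chi$.
Close to the limit they have $\Lambda_\perp>0$, so they are collinear by Eq.~\eqref{eq:neg}.
Write $h_0=J_0\Delta$.
Let $e_{xy}$ equal one if both components are $\parallel$, and zero otherwise.

Let $\delta R_{xy}$ be the change of $[\avg{S_xS_y}]$ from its disordered value.
To leading order, Eqs.~\eqref{eq:RS} become
\[
q_\parallel=\chi^2(h_0^2+J^2q_\parallel),\qquad \delta R=\cL\,(h_0^2\,e+J^2\delta R).
\]
By Eq.~\eqref{eq:L}, both equations are solved by convergent geometric series.
The averaged connected function changes by $\delta R-q_\parallel e$, so
\[
[\chi_\parallel]-\chi=\frac{h_0^2}\beta\sum_{d\ge1}J^{2d-2}\big(e,(\cL^d-\chi^{2d})e\big)+o(h_0^2).
\]
Each scalar product is real, because $\cL$ and $e$ are real in the $(a,a^\dagger)$ basis, and it is negative by Eq.~\eqref{eq:L}.
The term $d=1$ equals $\frac12\chi_3h_0^2$, where $\chi_3=\partial^3m_\parallel/\partial h_\parallel^3$ at the disordered solution.
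In particular, $\chi_3<0$.

Expanding $[m_\parallel]$ as an odd function of the mean field gives $\Delta=h_0[\chi_\parallel]-\frac13\chi_3h_0^3+o(h_0^3)$.
Dropping the terms with $d\geq 2$, we arrive at
\begin{equation}
\chi-\frac1{J_0}\ \ge\ \frac16|\chi_3|\,h_0^2+o(h_0^2).
\end{equation}
The superfluid branch thus always emerges on the side $J_0\chi>1$, with a non-zero cubic coefficient.
There is no tricritical point on this boundary for $J<J_0$.

\section{Final stability criterion}\label{sec:criterion}
Define
\begin{equation}\label{eq:final}
\Lambda_\perp=1-J^2\bigg[\Big(\int_0^\beta\dd\tau\,\avg{S_\perp(\tau);S_\perp(0)}\Big)^2\bigg].
\end{equation}
In the frame of Ref.~\cite{PKstab}, $S_\perp=(\hat P-\hat Q)/\sqrt2$.
The following statements hold for all $U>0$, real $\mu$, $0<\beta<\infty$ and $J,J_0\ge0$.

\begin{enumerate}
\item \emph{An RS solution is replicon-stable if and only if $q=u$ and $\min\{\Lambda_\parallel,\Lambda_\perp\}\ge0$.
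Every solution with $\Lambda_\perp<0$ is unstable.}

\item \emph{A continuous family of RS solutions that starts at $J=0$ or at a disordered solution
is replicon-stable throughout if and only if $\Lambda_\perp\ge0$ along it.
In that case $\Lambda_\perp$ is the bottom of the replicon spectrum, over all frequencies and channels.}

\item \emph{A disordered solution is stable in every sector of the Hessian if and only if $\chi\max\{J,J_0\}\le1$.}

\item \emph{Every RS glass solution is unstable.
So is every glass solution with finitely many steps of replica symmetry breaking and a non-zero smallest overlap.}
\end{enumerate}

Statement~1 combines Sections~\ref{sec:time}, \ref{sec:hermite} and~\ref{sec:coll}.
For statement~2, suppose that $\Lambda_\perp\ge0$ along the family.
By Eq.~\eqref{eq:neg} all its members are collinear, and the disordered ones have $J\chi\le1$.
The first member is regular, so by Section~\ref{sec:regular} all of them are.
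Equation~\eqref{eq:order} and Section~\ref{sec:time} then give the claim, and the converse is contained in statement~1.
Statement~3 is Eq.~\eqref{eq:DI}.
Statement~4 was proved in Sections~\ref{sec:hermite} and~\ref{sec:RSB}.

\section{Summary}\label{sec:summary}
We have reduced the replicon stability of the random-hopping Bose-Hubbard model to the sign of the single quantity~\eqref{eq:final},
with no Trotter discretization and no occupation cutoff.
The reason is that on-site repulsion makes the transverse response at least as large as the longitudinal one,
and self-consistency preserves this ordering.
A stable superfluid must have $q=u$, and it loses replicon stability through transverse freezing.
This accounts for the numerical observations of Refs.~\cite{PKstab,PKsg} and extends them to all parameters.
We have also shown that the RS glass is always unstable, and that one step of replica symmetry breaking with $q_0>0$ does not stabilize it.

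Some questions remain open.
We have controlled the symmetry-preserving sector $g_{01}$ only in the disordered phase,
so its positivity inside the replicon-stable superfluid still rests on the numerics of Ref.~\cite{PKstab}.
We have not addressed the existence or uniqueness of saddle points.
Finally, stability here is local, and it does not exclude a first-order transition to a distant saddle point.

\end{document}
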